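# SHARP BOUNDS FOR THE FROBENIUS STRUCTURE OF LOCAL COHOMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local cohomology modules of an F-pure local ring have finitely many Frobenius-stable submodules. Enescu and Hochster proved this for Gorenstein rings and face rings, and Ma proved it in general. We bound the lattice of these submodules in terms of the embedding dimension and the characteristic. For each embedding dimension and cohomological degree we find the largest possible length of the lattice, and we show that only the face ring of a skeleton of a simplex attains it. For Gorenstein rings the optimal bound is the number of faces of a cyclic polytope. For quasi-Gorenstein rings we also bound the number of stable submodules with an asymptotically optimal exponent.

## 1. INTRODUCTION

Rings are commutative and Noetherian, and they have prime characteristic $p$ unless we say otherwise. Let $(R,m,K)$ be local of embedding dimension $n$, and let $H=H^i_m(R)$. A submodule of $H$ that the Frobenius action $F$ carries into itself is called *F-stable*. We write $\nu(H)$ for the number of F-stable submodules and $\ell_F(H)$ for the largest length of a chain of them.

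Enescu and Hochster [EH] proved that $\nu(H)$ is finite when $R$ is F-pure and Gorenstein (see also [Sh]), and when $R$ is a localized or completed face ring. Ma [Ma] proved finiteness for every F-pure local ring. Our aim is to find out how large $\ell_F(H)$ and $\nu(H)$ can be.

The closest quantitative result is due to Schwede and Tucker [ST]: at most $\binom nk$ primes of dimension $k$ are compatible with a Frobenius splitting. Huneke and Watanabe [HW] recovered this from a bound on multiplicity. For the top local cohomology of an F-pure quasi-Gorenstein ring, it gives $\ell_F(H)\le 2^n$ and $\nu(H)\le 2^{2^n}$. In general, however, an F-stable submodule is not determined by its annihilator. Katzman, Ma, Smirnov and Zhang [KMSZ] give lower bounds for the length in the F-pure case. Their upper bounds involve the degrees of the defining equations, or require a non-F-rational locus of dimension at most one; see also [HuWi]. We know of no earlier bound for all F-pure rings that depends only on $n$ and $p$.

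For $0\le k\le i<n$ put
$$r_k=\binom{n-k-1}{i-k},\qquad B(n,i)=\sum_{k=0}^i\binom nk r_k,$$
and let $G_p(r)$ be the number of subspaces of $\mathbb F_p^{\,r}$. Our main result, Theorem (4.1), is that every F-pure local ring satisfies
$$\ell_F(H)\le B(n,i),\qquad \nu(H)\le\prod_{k=0}^i G_p(r_k)^{\binom nk}.$$
It rests on a bound, proved in §3, for the part of the socle of $H$ fixed by a splitting.

In §5 we sharpen both estimates in the Gorenstein setting of [EH]. If $R$ is F-pure and Gorenstein of dimension $d$, with $2\le d<n$, then $\ell_F(H^d_m(R))$ is at most the number of faces of the boundary of the cyclic $d$-polytope with $n$ vertices. If $R$ is F-pure and quasi-Gorenstein, then
$$\log_2\nu(H^d_m(R))\le(1+o(1))\binom n{\lfloor n/2\rfloor}.$$
The last bound holds, in any characteristic, for all the families of radical ideals shown to be finite in [EH, Corollary 3.2].

In §6 we show that face rings attain both bounds on length, and that no other complete rings do. They also show that the exponent above is asymptotically optimal. The logarithm of our general bound on $\nu(H)$ is optimal to within a factor $i+1$, and is asymptotically optimal when $i=o(\sqrt n)$. We do not determine the exact maximum of $\nu(H)$; see Question (6.5).

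## 2. NOTATION AND TERMINOLOGY

**Discussion 2.1: Conventions.** For a prime $P$ of $R$ we call $\delta(P)=\dim R/P$ the *dimension* of $P$. Hilbert–Samuel multiplicity is denoted by $\operatorname{mult}$. If $i\ge n$, then $H=0$ unless $R$ is regular of dimension $i$, and in that case $H$ is simple as a module with Frobenius action. We therefore take $i<n$.

Completion changes neither $n$ nor the lattice of F-stable submodules, and it preserves F-purity. A complete F-pure ring has a *splitting*, that is, an additive map $\varphi:R\to R$ with $\varphi(a^pb)=a\varphi(b)$ and $\varphi(1)=1$. See [EH, (2.6), (2.7)].

If $(S,\mathfrak n)$ is regular local, then $S/I$ is F-pure if and only if $I^{[p]}:I\not\subseteq\mathfrak n^{[p]}$ [Fe, Theorem 1.12]. Hence $S'/IS'$ is F-pure whenever $S/I$ is F-pure and $S\to S'$ is a flat local map of regular local rings with $\mathfrak nS'$ maximal.

**Discussion 2.2: Compatible ideals.** Fix a splitting $\varphi$ of $R$. An ideal $J$ is *compatible* if $\varphi(J)\subseteq J$. Then $R/J$ is F-split, so $J$ is radical. Sums and intersections of compatible ideals are compatible. So is $J:g$, because $g\varphi(a)=\varphi(g^pa)$. It follows that the minimal primes of a compatible ideal are compatible.

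We use the following result [HW, Theorems 3.1 and 3.2]. If $R$ is F-pure of dimension $d$ and embedding dimension $n$, then $\operatorname{mult}R\le\binom nd$. If in addition $K$ is infinite, then every minimal reduction of $m$ contains $m^{d+1}$.

Apply this to the quotient of $R$ by a finite intersection of compatible primes of dimension $k$, as in [HW] and [DT]. Additivity of multiplicity gives
$$\sum_{P\text{ compatible},\ \delta(P)=k}\operatorname{mult}(R/P)\le\binom nk. \tag{1}$$
In particular, there are only finitely many compatible primes.

**Discussion 2.3: The action of a splitting.** The rule $\varphi(a/g^p)=\varphi(a)/g$ extends $\varphi$ to Čech complexes. Thus $\varphi$ acts on every $H^j_{\mathfrak a}(R)$, and for $a\in R$ and $u\in H^j_{\mathfrak a}(R)$ we have
$$\varphi(a^pu)=a\varphi(u),\qquad \varphi(aF(u))=\varphi(a)u. \tag{2}$$
The next lemma is a form of the key step in [Ma, §3].

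**Lemma 2.4.** *Let $\varphi$ be a splitting of $R$, and let $N\subseteq N'$ be F-stable submodules of $H$. Then $N=R\,F(N)$ and $\varphi(N)=N$, and $\operatorname{Ann}(N'/N)$ is compatible.*

**Proof.** The modules $N_e=R\,F^e(N)$ form a descending chain, and $\varphi(N_{e+1})=N_e$ by (2). Since $H$ is Artinian, $N_e=N_{e+1}$ for some $e$. Applying $\varphi^e$ gives $N=N_1$, and so $\varphi(N)=N$. Hence both $F$ and $\varphi$ act on $N'/N$. If $a$ kills $N'/N$, then so does $\varphi(a)$, by the second identity in (2). ∎

**Discussion 2.5: Duality and localization.** Let $R=S/I$ be F-pure, where $S=K[[x_1,\dots,x_n]]$ has maximal ideal $\mathfrak n$. Let $\mathbf F$ be the Frobenius functor of $S$, which is exact. Put $M=\operatorname{Ext}^{n-i}_S(R,S)$. The surjection $S/I^{[p]}\to S/I$ induces
$$\beta:M\to\operatorname{Ext}^{n-i}_S(S/I^{[p]},S)=\mathbf F(M).$$
Following [EH], we call a submodule $U\subseteq M$ *co-stable* if $\beta(U)\subseteq\mathbf F(U)$.

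Local duality is a perfect pairing $M\times H\to H^n_{\mathfrak n}(S)$, and it commutes with $\mathbf F$. Under this pairing $\beta$ is adjoint to the map $\mathbf F(H)\to H$ given by $a\otimes u\mapsto aF(u)$; see [Ly, §4]. Therefore $N\mapsto N^\perp$ is an order-reversing bijection from the F-stable submodules of $H$ to the co-stable submodules of $M$. Corresponding subquotients are Matlis duals, and so have the same annihilator.

Let $P\supseteq I$ be a prime of dimension $k$. Complete $S_P$ and extend a coefficient field. This gives a flat local map $S_P\to S'=L[[z_1,\dots,z_{n-k}]]$, with $L$ algebraically closed and $PS'$ maximal. The ring $R'=S'/IS'$ is F-pure by (2.1). The module
$$S'\otimes_SM=\operatorname{Ext}^{n-i}_{S'}(R',S')$$
is dual to $H_P:=H^{i-k}_{PS'}(R')$, and it vanishes if $k>i$.

Flat base change preserves co-stability. Each F-stable $N\subseteq H$ therefore determines an F-stable submodule
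$$N_P:=(S'\otimes_SN^\perp)^\perp\subseteq H_P.$$
This operation preserves intersections, since base change preserves sums. Suppose that $N\subsetneq N'$ and that $P$ is a minimal prime of $\operatorname{Ann}_S(N'/N)$. Then $N'_P/N_P$ is nonzero of finite length, because it is dual to $S'\otimes_S(N^\perp/N'^\perp)$.

We also need a case of a standard estimate for Dilworth numbers (cf. [Wa]).

**Lemma 2.6.** *Let $(T,\mathfrak t)$ be a power series ring in $c\ge1$ variables over $K$. A subquotient of $T/\mathfrak t^{j+1}$ that is killed by $\mathfrak t$ has dimension at most $\binom{c-1+j}{j}$.*

**Proof.** Let $z$ be one of the variables and let $A=T/\mathfrak t^{j+1}$. The subquotient is a quotient of $A'/zA'$ for some submodule $A'\subseteq A$. We have
$$\ell(A'/zA')=\ell(0:_{A'}z)\le\ell(0:_Az)=\ell(A/zA)=\binom{c-1+j}j. \qquad ∎$$

## 3. THE PART OF THE SOCLE FIXED BY A SPLITTING

In this section we detect all subquotients of finite length by means of one small vector space over $\mathbb F_p$. In [KMSZ] a similar role is played by the part of $H$ on which $F$ is stable. Here we use $\varphi$, which lowers denominators in the Čech complex.

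**Theorem 3.1.** *Let $R$ be an F-pure quotient of $S=K[[x_1,\dots,x_n]]$, with $K$ algebraically closed. Let $\varphi$ be a splitting of $R$, let $0\le i<n$, and put*
$$V=\{u\in H^i_m(R): mu=0,\ \varphi(u)=u\}.$$

(a) *If $N\subsetneq N'$ are F-stable and $N'/N$ has finite length, then $N\cap V\ne N'\cap V$.*

(b) *$\dim_{\mathbb F_p}V\le\binom{n-1}i$.*

The proof of (b) adapts the Briançon–Skoda argument of [HW] to cohomological degrees below the dimension.

Recall that $z_1,\dots,z_i\in\mathfrak a$ is *$\mathfrak a$-filter regular* on a ring $B$ if, for each $j$, the element $z_j$ avoids every associated prime of $B/(z_1,\dots,z_{j-1})$ that does not contain $\mathfrak a$. In this case the natural map $H^i_{\mathfrak a}(B)\to H^i_{(z)}(B)$ identifies its source with the $\mathfrak a$-torsion submodule of its target [NS, Lemma 3.4]. By naturality, this identification respects $F$, any splitting, and any grading for which the data are homogeneous.

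**Lemma 3.2.** *Let $R$ be a quotient of $S=K[[x_1,\dots,x_n]]$, with $K$ infinite, and let $1\le i\le n$. There are linearly independent linear forms $y_1,\dots,y_i$, which are $m$-filter regular on $R$, with the following property. If $u\in m^{i+1}$ and the class $\eta=[u/y_1\cdots y_i]\in H^i_{(y)}(R)$ is $m$-torsion, then $F^e(\eta)=0$ for some $e$.*

**Proof.** Let $B=R[mt,t^{-1}]$, graded by the exponent of $t$. Put $s=t^{-1}$ and $\mathfrak a=(x_1t,\dots,x_nt)B$. Choose independent linear forms $y_j$, one at a time, so that the elements $z_j=y_jt$ are $\mathfrak a$-filter regular on both $B$ and $B/sB$. This is possible because at each step we need only avoid finitely many proper subspaces of the space of linear forms. Since $B_s=R[t,t^{-1}]$, the $y_j$ are $m$-filter regular on $R$.

Let $G=H^i_{(z)}(B)$. We claim that every $s$-torsion element of $G$ is $\mathfrak a$-torsion. It suffices to show that $s$ acts injectively on $G_{\mathfrak q}$ for each prime $\mathfrak q\not\supseteq\mathfrak a$. This is clear if $\mathfrak q$ misses $s$ or some $z_j$. Otherwise $s,z_1,\dots,z_i$ is a regular sequence in the local ring $B_{\mathfrak q}$. Then so is $z_1^c,\dots,z_i^c,s$, for every $c\ge1$. Thus $s$ is injective on $G_{\mathfrak q}=\varinjlim B_{\mathfrak q}/(z_1^c,\dots,z_i^c)$, which proves the claim.

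Since $u\in m^{i+1}$, we may form the class
$$\xi=[ut^{i+1}/z_1\cdots z_i]\in G,$$
which has degree one. Its image in $G_s=H^i_{(y)}(R)[t,t^{-1}]$ is $\eta t$. Hence $\mathfrak a^c\xi$ is $s$-torsion for some $c$. By the claim, $\xi$ is $\mathfrak a$-torsion, so $\xi\in H^i_{\mathfrak a}(B)$.

The module $H^i_{\mathfrak a}(B)$ vanishes in all large degrees. Indeed, $B$ is a graded quotient of $R[s][X_1,\dots,X_n]$, with $\deg s=-1$ and $\deg X_j=1$. The local cohomology of this polynomial ring with support in $(X)$ vanishes in degrees greater than $-n$. The assertion for $B$ follows from a resolution by finitely generated graded free modules.

Now $F^e(\xi)$ has degree $p^e$, so it is zero for $e\gg0$. Its image in $G_s$ is $F^e(\eta)t^{p^e}$, and therefore $F^e(\eta)=0$. ∎

**Proof of Theorem 3.1.** We use a standard fact. If $\varphi$ is a bijective $p^{-1}$-linear operator on a finite-dimensional vector space over the algebraically closed field $K$, then any $\mathbb F_p$-basis of the fixed vectors is a $K$-basis of the space.

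Let $\Sigma$ be the socle of $H$. It is finite-dimensional, and $\varphi(\Sigma)\subseteq\Sigma$ by (2). Since $K$ is perfect, the sets $\varphi^e(\Sigma)$ form a descending chain of subspaces, and $\varphi$ is bijective on their eventual value. This eventual value contains $V$. Hence $\dim_{\mathbb F_p}V=\dim_KKV$.

(a) By Lemma (2.4), $\varphi$ is surjective on the finite-dimensional space $N'/N$, and so it is bijective there. Take $u\in N'\setminus N$. Then $\varphi^e(u)\notin N$ for all $e$. For $e\gg0$ and $a\in m$ we have
$$a\varphi^e(u)=\varphi^e(a^{p^e}u)=0,$$
so $\varphi^e(u)\in\Sigma\cap N'$. Consequently the eventual value of $\varphi^e(\Sigma\cap N')$ is not contained in $N$. It is spanned by fixed vectors, and one of them lies in $(N'\cap V)\setminus N$.

(b) If $i=0$, then $H$ is $0$ or $K$, because $R$ is reduced. Suppose that $i\ge1$, and choose $y_1,\dots,y_i$ as in Lemma (3.2). Regard $H$ as the $m$-torsion submodule of $H^i_{(y)}(R)$, and define
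$$\theta:R\to H^i_{(y)}(R),\qquad\theta(u)=[u/y_1\cdots y_i].$$
This map is $R$-linear and kills $(y)$.

Any $v\in V$ can be written as $[u/(y_1\cdots y_i)^{p^e}]$ for some $u$ and $e$. Then $v=\varphi^e(v)=\theta(\varphi^e(u))$. Thus $KV\subseteq\theta(R)$.

On the other hand, $F$ is injective on $H$, so Lemma (3.2) gives $H\cap\theta(m^{i+1})=0$. Therefore $KV$ embeds in $\theta(R)/\theta(m^{i+1})$. This module is a quotient of $T/\mathfrak t^{i+1}$, where $T=S/(y)$ is a power series ring in $n-i$ variables. Since $m$ kills $KV$, Lemma (2.6) gives $\dim_KKV\le\binom{n-1}i$. ∎

## 4. THE BOUND FOR F-PURE RINGS

We now apply Theorem (3.1) at all the compatible primes at once.

**Theorem 4.1.** *Let $(R,m)$ be an F-pure local ring of embedding dimension $n$. Let $0\le i<n$ and $H=H^i_m(R)$. The poset of F-stable submodules of $H$ embeds, preserving intersections, in*
$$\prod_{k=0}^i\bigl\{\text{subspaces of }\mathbb F_p^{\,r_k}\bigr\}^{\binom nk}.$$
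*In particular,*
$$\ell_F(H)\le B(n,i),\qquad\nu(H)\le\prod_{k=0}^iG_p(r_k)^{\binom nk}.$$

**Proof.** We may assume that $R=S/I$ is complete, with $S=K[[x_1,\dots,x_n]]$. Fix a splitting of $R$. Call a prime *relevant* if it is a minimal prime of $\operatorname{Ann}(N'/N)$ for some F-stable submodules $N\subsetneq N'$ of $H$.

Relevant primes are compatible, by Lemma (2.4). By (1), at most $\binom nk$ of them have dimension $k$. By (2.5), none has dimension greater than $i$.

Let $P$ be relevant of dimension $k$, and form $R'$ and $H_P$ as in (2.5). Choose any splitting of $R'$. Theorem (3.1), with $(n-k,i-k)$ in place of $(n,i)$, gives an $\mathbb F_p$-space $V_P\subseteq H_P$ of dimension at most $r_k$. For F-stable $N\subseteq H$ put
$$\lambda(N)=(N_P\cap V_P)_{P\text{ relevant}}.$$
By (2.5), $\lambda$ preserves intersections, and hence inclusions.

Suppose that $N\subsetneq N'$, and let $P$ be a minimal prime of $\operatorname{Ann}(N'/N)$. Then $N'_P/N_P$ is nonzero of finite length. By Theorem (3.1a), $\lambda(N)\ne\lambda(N')$.

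Finally, let $N$ and $N'$ be arbitrary F-stable submodules with $\lambda(N)\subseteq\lambda(N')$. Then $\lambda(N\cap N')=\lambda(N)$, so $N\cap N'=N$ by the preceding paragraph. Thus $\lambda$ is an order embedding, and both bounds follow. ∎

For example, $B(n,1)=2n-1$ and $B(n,n-1)=2^n-1$.

**Corollary 4.2.** *Let $S=K[[x_1,\dots,x_n]]$, let $S/I$ be F-pure, and let $0\le i<n$. As an F-module in the sense of Lyubeznik, $H^{n-i}_I(S)$ has length at most $B(n,i)$, and it has at most $\prod_kG_p(r_k)^{\binom nk}$ F-submodules.*

**Proof.** The preceding proof does not require the presentation $S/I$ to be minimal. Since $H=R\,F(H)$, the map $\beta$ is injective, and $M$ is a root of $H^{n-i}_I(S)$. An F-submodule is determined by its intersection with a root, and that intersection is co-stable [Ly, §2]. ∎

The bound on $\nu(H)$ does not extend to F-injective rings, for which $\nu(H)$ may be infinite [EH, Example 2.16].

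## 5. GORENSTEIN RINGS AND FAMILIES OF RADICAL IDEALS

In this section we treat the case in which F-stable submodules are determined by their annihilators. We first bound the length, and then the number of submodules.

**Discussion 5.1.** Let $R$ be complete, F-pure and quasi-Gorenstein of dimension $d$, so that $H=H^d_m(R)$ is an injective hull of $K$. By Matlis duality, $N\mapsto\operatorname{Ann}N$ identifies the F-stable submodules, with the order reversed, with a family $\mathcal J$ of ideals closed under sum and intersection.

By [EH, (3.5), (3.6)], $\mathcal J$ is a finite family of radical ideals that is *closed under primary decomposition*: it contains the minimal primes of its members. Its members thus correspond to the upward closed sets of primes in $\mathcal J$. Hence $\ell_F(H)$ is the number of primes in $\mathcal J$ (cf. [KMSZ]). By Lemma (2.4), these primes are compatible with any splitting.

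For $2\le d<n$ put
$$h_j=\binom{n-d-1+\min(j,d-j)}{\min(j,d-j)},\qquad f_k=\sum_{j=0}^k\binom{d-j}{k-j}h_j\qquad(0\le j,k\le d).$$
Then $f_k$ is the number of faces with $k$ vertices in the boundary complex of the cyclic $d$-polytope with $n$ vertices [BH, §5.2]. In particular $f_1=n$.

The case $k=d$ of the following theorem is [HW, Theorem 5.1]. The passage from $h_j$ to $f_k$ is modeled on Stanley's proof of the Upper Bound Theorem [St].

**Theorem 5.2.** *Let $R$ be a complete F-pure Gorenstein local ring of dimension $d$ and embedding dimension $n$, where $2\le d<n$. Fix a splitting. For $0\le k\le d$,*
$$\sum_{P\text{ compatible},\ \delta(P)=k}\operatorname{mult}(R/P)\le f_k.$$
*Consequently $\ell_F(H^d_m(R))\le f_0+\dots+f_d$, and this conclusion does not require $R$ to be complete.*

**Proof.** We may suppose that there is a compatible prime of dimension $k$. Let $J$ be the intersection of all of them. We must show that $\operatorname{mult}(R/J)\le f_k$.

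Extending a coefficient field preserves this multiplicity, the Gorenstein property of $R$, and the F-purity of $R$ and $R/J$. We may therefore assume that $K$ is infinite. Choose general minimal generators $y_1,\dots,y_n$ of $m$. Then $y_1,\dots,y_d$ generate a minimal reduction of $m$, and $y_1,\dots,y_k$ generate a minimal reduction of $m/J$. By (2.2),
$$m^{d+1}\subseteq(y_1,\dots,y_d),\qquad m^{k+1}\subseteq J+(y_1,\dots,y_k).$$

Let $A=R/(y_1,\dots,y_d)$, and let $a_j=\dim_Km^jA/m^{j+1}A$. The ring $A$ is an Artinian Gorenstein quotient of a power series ring in $n-d$ variables. Hence $a_j\le\binom{n-d-1+j}j$.

The Matlis dual of $m^jA$ is $A/(0:_Am^j)$, which is cyclic and killed by $m^{d-j+1}$. The dual of $m^jA/m^{j+1}A$ is a submodule of this module, and it is killed by $m$. Lemma (2.6) gives $a_j\le\binom{n-d-1+d-j}{d-j}$. Together, the two estimates show that $a_j\le h_j$.

For each $j$, lift a basis of $m^jA/m^{j+1}A$ to elements of $m^j$. These lifts generate $R$ over $K[[y_1,\dots,y_d]]$. Consequently $R/((y_1,\dots,y_k)+m^{k+1})$ is spanned by products $\mu b$, where $b$ is one of the lifts chosen in $m^j$ and $\mu$ is a monomial of degree at most $k-j$ in $y_{k+1},\dots,y_d$. There are $\binom{d-j}{k-j}$ such monomials. Therefore
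$$\operatorname{mult}(R/J)\le\ell\bigl(R/(J+(y_1,\dots,y_k))\bigr)\le\sum_{j=0}^k\binom{d-j}{k-j}a_j\le f_k.$$
The last assertion follows from (5.1) and (2.1). ∎

For instance, when $d=2$ the bound is $2n+1$, whereas [ST] gives $1+n+\binom n2$.

For the rest of this section the characteristic is arbitrary. Let $(R,m)$ be an excellent local ring of embedding dimension $n$. Let $\mathcal J$ be a family of radical ideals closed under sum, intersection and primary decomposition, and let $\mathcal P$ be the set of primes in $\mathcal J$. The family is finite by [EH, Corollary 3.2]. Adjoining $m$ and $R$ to $\mathcal J$ preserves these hypotheses, so we assume that both belong to it.

The next lemma refines the embedding dimension argument of [ST, §4].

**Lemma 5.3.** *Suppose that $W\in\mathcal P$ strictly contains some member of $\mathcal P$, and let $h=n-\delta(W)$. There is a list $W_1,\dots,W_h$ of members of $\mathcal P$ strictly contained in $W$, with repetition allowed, such that each $P\in\mathcal P$ with $P\subseteq W$ is contained in at least $\delta(P)-\delta(W)$ terms of the list.*

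**Proof.** We first check that $R_W$ has embedding dimension at most $h$. Choose a minimal prime $W'$ of $W\widehat R$ of dimension $\delta(W)$. By excellence $W\widehat R$ is radical, so $W$ generates the maximal ideal of $\widehat R_{W'}$. By flatness, $R_W$ and $\widehat R_{W'}$ have the same embedding dimension. This is at most $h$, because $\widehat R$ is a quotient of a regular local ring of dimension $n$.

For $Z\in\mathcal P$ with $Z\subsetneq W$, let $J_Z$ be the intersection of the members of $\mathcal P$ that are not contained in $Z$. Then $J_Z\subseteq W$ and $J_Z\not\subseteq Z$.

The sum $J$ of all the $J_Z$ belongs to $\mathcal J$. It is contained in $W$, but in no member of $\mathcal P$ strictly inside $W$. Since $J$ is radical and its minimal primes lie in $\mathcal P$, we have $JR_W=WR_W$. We can therefore choose generators $x_1,\dots,x_h$ of $WR_W$, with repetitions if necessary, such that $x_j\in J_{W_j}$ for some $W_j\subsetneq W$ in $\mathcal P$.

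Let $P\in\mathcal P$ with $P\subseteq W$. If $P\not\subseteq W_j$, then $x_j\in P$. Thus the maximal ideal of $(R/P)_W$ is generated by those $x_j$ for which $P\subseteq W_j$. Since $R$ is catenary, this ring has dimension $\delta(P)-\delta(W)$. The lemma follows from Krull's height theorem. ∎

**Theorem 5.4.** *For every $\mathcal A\subseteq\mathcal P$,*
$$\sum_{P\in\mathcal A}\binom n{\delta(P)}^{-1}\Biggl(1-\sum_{Q\in\mathcal A,\ Q\supsetneq P}\binom{\delta(P)}{\delta(Q)}^{-1}\Biggr)\le1.$$

For an antichain this has the form of the LYM inequality for subsets of an $n$-element set. For the primes of one dimension it is the bound of [ST].

**Proof.** Suppose that all members of $\mathcal A$ are contained in some $W\in\mathcal P$, and let $0\le c\le\delta(W)$. Put
$$\Phi_c(\mathcal A)=\sum_{P\in\mathcal A}\binom{n-c}{\delta(P)-c}^{-1}-\sum_{\substack{P,Q\in\mathcal A\\Q\supsetneq P}}\binom{n-c}{\delta(Q)-c}^{-1}\binom{n-\delta(Q)}{\delta(P)-\delta(Q)}^{-1}.$$
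We prove that $\Phi_c(\mathcal A)\le1$ by descending induction on $c$. The theorem is the case $c=0$, $W=m$.

The claim is clear if $\mathcal A\subseteq\{W\}$, and this covers $c=n$. Next suppose that some member of $\mathcal A$ has dimension $c$. That member is $W$, and it contributes $1$ to the first sum. The contribution of every other $P$ is cancelled by the term with $Q=W$ in the second sum. So the claim holds in this case too.

In the remaining case, form a list of $n-c$ primes from $\delta(W)-c$ copies of $W$ and the primes $W_1,\dots,W_h$ of Lemma (5.3). Every term of the list has dimension at least $c+1$. Each $P\in\mathcal A$ is contained in at least $\delta(P)-c$ terms, and we assign it to exactly $\delta(P)-c$ of these. Let $\mathcal A_j$ be the set of primes assigned to the $j$th term.

A pair $Q\supsetneq P$ lies in at most $\delta(Q)-c$ of the sets $\mathcal A_j$. Also, for $c<a\le n$,
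$$\binom{n-c}{a-c}^{-1}=\frac{a-c}{n-c}\binom{n-c-1}{a-c-1}^{-1}.$$
It follows that
$$\Phi_c(\mathcal A)\le\frac1{n-c}\sum_{j=1}^{n-c}\Phi_{c+1}(\mathcal A_j)\le1. \qquad ∎$$

For squarefree monomial ideals, the next result is Kleitman's theorem on Dedekind's problem [Kl]. We deduce it from Theorem (5.4) by the container method, as is done for the Boolean lattice in [BTW]; see also [NSS].

**Theorem 5.5.** *Let $w=\binom n{\lfloor n/2\rfloor}$. Then*
$$\log_2|\mathcal J|\le\bigl(1+O(n^{-1/4}\log n)\bigr)\,w,$$
*where the implied constant is absolute. In particular, this bounds $\log_2\nu(H^d_m(R))$ for every F-pure quasi-Gorenstein local ring of dimension $d$ and embedding dimension $n$.*

**Proof.** We may assume that $n$ is large. Put $D=n^{3/4}$. By Theorem (5.4), $\mathcal P$ has at most $\binom nk$ members of dimension $k$, and so $|\mathcal P|\le2^n$. A member of $\mathcal J$ is determined by the set $X$ of primes in $\mathcal P$ that contain it, and $X$ is upward closed. We count the upward closed sets.

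For $T\subseteq\mathcal P$, let $T^+$ be the set of members of $\mathcal P$ that contain a member of $T$. Let $\mathcal C(T)$ be the set of $P\in\mathcal P\setminus T^+$ that are contained in at most $D$ members of $\mathcal P\setminus T^+$.

Given $X$, start with $T=\emptyset$. As long as $X$ has a member outside $T^+\cup\mathcal C(T)$, adjoin that member to $T$. Each step enlarges $T^+$ by more than $D$ elements. The process therefore stops with
$$|T|\le2^n/D,\qquad T^+\subseteq X\subseteq T^+\cup\mathcal C(T).$$
Thus $X$ is determined by $T$ and a subset of $\mathcal C(T)$.

There are at most $(3D)^{2^n/D}$ possibilities for $T$. Since $2^n=O(w\sqrt n)$, the logarithm of this number is $O(wn^{-1/4}\log n)$.

It remains to bound $|\mathcal C(T)|$. Let $\mathcal A$ consist of its members of dimension at least $n/3$. If $Q\supsetneq P$ are in $\mathcal A$, then $\binom{\delta(P)}{\delta(Q)}\ge\delta(P)\ge n/3$. For each $P$ there are at most $D$ such $Q$. Theorem (5.4) therefore gives $|\mathcal A|(1-3D/n)\le w$. The other members of $\mathcal C(T)$ number at most $\sum_{k<n/3}\binom nk=O(w/n)$. Hence $|\mathcal C(T)|\le(1+O(n^{-1/4}))w$, which proves the bound.

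The last assertion follows from (5.1), after completing. ∎

## 6. FACE RINGS

We return to characteristic $p$. We show that face rings realize the bounds above, and then that equality forces a complete ring to be a face ring.

Let $\Delta$ be a simplicial complex with vertex set $\{1,\dots,n\}$, and let $K[[\Delta]]$ be the completion of its face ring. This ring is F-pure of embedding dimension $n$. For $\sigma\in\Delta$ put
$$C_\sigma=\widetilde H^{\,i-|\sigma|-1}(\operatorname{link}\sigma;\mathbb F_p),\qquad b_\sigma=\dim C_\sigma.$$

We recall Hochster's formula; see [BH, §5.3], and [EH, §5] for the Frobenius action. The module $H=H^i_m(K[[\Delta]])$ is $\mathbb Z^n$-graded. Its component of degree $a$ is zero unless $a\le0$ and the support $\sigma$ of $a$ is a face, in which case it is $K\otimes C_\sigma$.

The degree $a$ strand of the Čech complex depends only on $\sigma$. Hence multiplication by a variable between two such degrees with the same support is the identity of $K\otimes C_\sigma$. Likewise $F$ sends degree $a$ to degree $pa$ by $c\otimes\gamma\mapsto c^p\otimes\gamma$.

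Multiplication may also shrink the support, and such maps need not vanish. For example, $H^1_m(K[[x,y]]/(xy))$ is indecomposable. We therefore use only a filtration by supports, and not the direct sum decomposition stated in Theorem 5.1 of the arXiv version of [EH].

**Proposition 6.1.** *We have $\ell_F(H)\ge\sum_{\sigma\in\Delta}b_\sigma$, and $\nu(H)\ge\prod_{|\sigma|=k}G_p(b_\sigma)$ for every $k$.*

**Proof.** Fix $k$, and choose a subspace $U_\sigma\subseteq C_\sigma$ for each face with $k$ vertices. Take the sum of all components whose support has fewer than $k$ elements, together with $K\otimes U_\sigma$ in every nonpositive degree whose support is a face $\sigma$ with $k$ vertices. By the description above, this is an F-stable submodule.

Different choices give different submodules, which proves the second inequality. For the first, enlarge the $U_\sigma$ by one dimension at a time, for $k=0,1,2,\dots$ in turn. ∎

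Let $\Delta_{n,i}$ be the complex of all subsets of $\{1,\dots,n\}$ with at most $i$ elements.

**Theorem 6.2.** *Let $K$ be any field of characteristic $p$.*

(a) *If $1\le i<n$ and $R=K[[\Delta_{n,i}]]$, then*
$$\ell_F(H)=B(n,i),\qquad\nu(H)\ge\max_kG_p(r_k)^{\binom nk}.$$

(b) *If $2\le d<n$ and $\Delta$ is the boundary complex of the cyclic $d$-polytope with $n$ vertices, then $R=K[[\Delta]]$ is Gorenstein and $\ell_F(H^d_m(R))=f_0+\dots+f_d$.*

(c) *If $n\ge2$, the Gorenstein ring $R=K[[x_1,\dots,x_n]]/(x_1\cdots x_n)$ satisfies $\log_2\nu(H^{n-1}_m(R))\ge\binom n{\lfloor n/2\rfloor}$.*

**Proof.** In (a), the link of a face with $k$ vertices is $\Delta_{n-k,i-k}$, and its top reduced cohomology has dimension $r_k$. Apply Proposition (6.1) and Theorem (4.1).

In (b), every link is a sphere, so $R$ is Gorenstein [BH, §5.6] and every $b_\sigma$ is $1$. Apply Proposition (6.1) and Theorem (5.2).

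Part (c) is the case $i=n-1$ of (a), where every $r_k$ is $1$. ∎

**Remark 6.3.** By (a), the logarithm of the bound on $\nu(H)$ in Theorem (4.1) is optimal to within a factor $i+1$. More is true for small $i$. We have $\log_pG_p(r)=r^2/4+O(1)$, uniformly in $p$. The ratio of consecutive terms of the sequence $\binom nkr_k^2$ is
$$\frac{(n-k)(i-k)^2}{(k+1)(n-k-1)^2}\le\frac{2i^2}{n-i}.$$
So if $1\le i=o(\sqrt n)$, the term $k=0$ dominates, and the largest value of $\log_p\nu(H)$ is $(\tfrac14+o(1))\binom{n-1}i^2$.

**Theorem 6.4.** *Let $(R,m,K)$ be an F-pure local ring of embedding dimension $n$.*

(a) *If $1\le i<n$ and $\ell_F(H^i_m(R))=B(n,i)$, then $\widehat R\cong K[[\Delta_{n,i}]]$.*

(b) *If $R$ is Gorenstein of dimension $d$, with $2\le d<n$, and $\ell_F(H^d_m(R))=f_0+\dots+f_d$, then $\widehat R$ is a completed face ring.*

**Proof.** Assume that $R$ is complete, and fix a splitting.

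In case (a), the proof of Theorem (4.1) shows that there are exactly $\binom nk$ relevant primes of dimension $k$, for each $k\le i$. By (1), these are all the compatible primes of dimension $k$, and each has multiplicity one. If $P$ is one of dimension $i$, then $H_P=H^0_{PS'}(R')$ is nonzero. Since $R'$ is reduced, it is then a field, and so $P$ is a minimal prime of $R$.

In case (b), Theorem (5.2) and (5.1) show that there are exactly $f_k$ compatible primes of dimension $k$, again all of multiplicity one.

A complete local domain of multiplicity one is regular, by Nagata's theorem. In both cases, then, there are $n$ compatible primes $P_1,\dots,P_n$ of dimension one, and each $R/P_j$ is a discrete valuation ring. The ideal $P_1+P_2$ is radical, so it equals $m$, and $m$ is compatible.

We next choose coordinates. Let $J_j$ be the intersection of the compatible primes that are not contained in $P_j$. Then $J_j+P_j$ is radical and $m$-primary, so it equals $m$. Choose $x_j\in J_j$ whose image generates the maximal ideal of $R/P_j$.

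We have $x_j\in P_l$ for $l\ne j$. Mapping to the spaces $m/(P_j+m^2)$ shows that the $x_j$ are linearly independent in $m/m^2$. Hence $R$ is a quotient of $K[[x_1,\dots,x_n]]$.

For a compatible prime $P$, let $\sigma=\{j:P\subseteq P_j\}$. The $x_j$ with $j\notin\sigma$ lie in $P$. The $x_j$ with $j\in\sigma$ are independent in $m/(P+m^2)$, by the same argument as before. If $R/P$ is regular, it follows that
$$P=P_\sigma:=(x_j:j\notin\sigma),\qquad R/P=K[[x_j:j\in\sigma]].$$
In case (b) this applies to every minimal prime of the reduced ring $R$, and so $R$ is a completed face ring.

In case (a), counting shows that $P_\sigma$ is a compatible prime of dimension $|\sigma|$ for every $\sigma$ with $|\sigma|\le i$. Those with $|\sigma|=i$ are minimal primes of $R$. It remains to show that there are no other minimal primes.

Let $P$ be a minimal prime. It is compatible. Choose $\sigma$ maximal subject to $|\sigma|\le i$ and $P\subseteq P_\sigma$. If $|\sigma|=i$, then $P=P_\sigma$. Suppose that $|\sigma|<i$, and put
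$$\mathfrak b=\bigcap_{j\notin\sigma}P_{\sigma\cup\{j\}}.$$
This ideal is generated by the products $x_jx_l$ with $j\ne l$ outside $\sigma$, so $\mathfrak b\subseteq P_\sigma^2$.

The only primes between $\mathfrak b$ and $P_\sigma$ are $P_\sigma$ and the $P_{\sigma\cup\{j\}}$. By the choice of $\sigma$, none of the latter contains $P$. The ideal $P+\mathfrak b$ is compatible, hence radical, and so it generates the maximal ideal of $R_{P_\sigma}$. Nakayama's lemma now gives $P=P_\sigma$. This is impossible, because $P_\sigma$ strictly contains $P_{\sigma\cup\{j\}}$ and is therefore not minimal. Thus $R\cong K[[\Delta_{n,i}]]$. ∎

The extremal problem for $\ell_F$ is thus settled. For $\nu$ we have only the estimates above, and we have not been able to answer the following.

**Question 6.5.** Among F-pure local rings of embedding dimension $n$, is $\nu(H^i_m(R))$ always largest for $K[[\Delta_{n,i}]]$?
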